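\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OP}{\mathrm{OP}}

\begin{document}
\title{A complete solution to the Oberwolfach problem with at most two odd length cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Oberwolfach problem is conjectured to be solvable for every $2$-regular graph other than $[3^2]$, $[4,5]$, $[3^2,5]$ and $[3^4]$. We prove the conjecture, for all orders, when the graph has at most two cycles of odd length. The number of even cycles and all the cycle lengths are arbitrary.
\end{abstract}

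\section{Introduction}

A {\it $2$-factor} of a graph is a spanning $2$-regular subgraph, and a {\it $2$-factorization} is a partition of the edges into $2$-factors. We write $[\ell_1^{n_1},\ldots,\ell_t^{n_t}]$ for the $2$-regular graph having $n_i$ cycles of length $\ell_i$ for each $i$.

Let $F$ be a $2$-regular graph of order $v$. The {\it Oberwolfach problem} $\OP(F)$ asks for a $2$-factorization into copies of $F$ of the complete graph $K_v$ if $v$ is odd, and of $K_v$ minus a $1$-factor if $v$ is even. The first version is due to Ringel (1967) and the second to Huang, Kotzig and Rosa \cite{HKR}. There is no solution when $F$ is $[3^2]$, $[4,5]$, $[3^2,5]$ or $[3^4]$, and these are believed to be the only exceptions. We refer to \cite{survey} for a survey.

The conjecture has been checked by computer for $v\le100$ \cite{DFHMR,Me,SDTBD}. It holds for all sufficiently large $v$ by the work of Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} (see also \cite{KS}), but these probabilistic proofs give no explicit threshold. It also holds for certain infinite sets of orders of the form $p$ or $2p$ with $p$ prime \cite{ABHMS,BS}, and when one cycle is sufficiently long in terms of the others \cite{BDT,Tr24}.

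Three main classes of graphs have been settled for \emph{every} order: those whose cycles all have the same length \cite{AH,ASSW,HS}, those with two cycles \cite{Tr13}, and those with no odd cycle \cite{BD,Ha}. Only the last class allows arbitrarily many cycles of unrelated lengths, and it contains no instance of Ringel's original question, since a graph $F$ of odd order has an odd cycle. This leads to the following problem.

\begin{prob}\label{prob}
Solve $\OP(F)$ for all graphs $F$ having one odd cycle or two odd cycles, together with any number of even cycles.
\end{prob}

In this paper we settle Problem \ref{prob}.

\begin{thm}\label{mainth}
Let $F$ be a $2$-regular graph with at most two cycles of odd length. Then $\OP(F)$ has a solution if and only if $F$ is neither $[3^2]$ nor $[4,5]$.
\end{thm}

This extends both the bipartite theorem of H\"aggkvist, Bryant and Danziger and the two-table theorem of Traetta. For $v\le 100$ we rely on the computations mentioned above. For $v>100$ the proof is constructive and can be checked by hand. Graphs with three or more odd cycles are not treated here.

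\section{Some preliminaries}

We write $[a,b]$ also for the interval of integers from $a$ to $b$; the meaning will be clear from the context. If $G$ is a graph, then $G[2]$ is obtained by replacing each vertex with a pair of vertices and each edge with a $K_{2,2}$. For $m$ even, $\langle1,3^e\rangle_m$ is the cubic graph on $\Z_m$ with the edges $\{i,i+1\}$ for all $i$ and $\{i,i+3\}$ for $i$ even.

We use the following known results.

\begin{thm}\label{known}
Suppose that $F$ is not $[3^2]$, $[4,5]$, $[3^2,5]$ or $[3^4]$. Then $\OP(F)$ has a solution if $F$ has order at most $100$ {\rm\cite{DFHMR,Me,SDTBD}}, or at most two cycles {\rm\cite{Al,Tr13}}, or no odd cycle {\rm\cite{BD,Ha}}.
\end{thm}

\begin{lem}[Bryant, Danziger and Dean \cite{BDD}; see also {\cite[Section 2.2]{survey}}]\label{cubic}
Let $m\ge8$ be even and let $F$ be a bipartite $2$-regular graph of order $2m$. Then $\langle1,3^e\rangle_m[2]$ has a $2$-factorization into three copies of $F$, except possibly when $F$ is $[6^r]$ or $[4,6^r]$ with $r\equiv2\pmod4$.
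\end{lem}

The next lemma is Abrham's theorem on $\alpha$-labelings of paths \cite{Ab}, in the form given by Merola and Traetta \cite[Lemma 4.1]{MT}.

\begin{lem}\label{paths}
Let $A=[a,b]$ and $B=[c,d]$ with $a\le b<c\le d$. There is a path with partite sets $A$ and $B$ whose edges have the differences $c-b,\ldots,d-a$, once each, and whose end-vertices are
\begin{enumerate}
\item $a+i$ and $c+i$, if $|B|=|A|$ and $0\le i<|B|$;
\item $c+i$ and $d-i$, if $|B|=|A|+1$, $0\le i<|B|$ and $c+i\ne d-i$.
\end{enumerate}
\end{lem}

A {\it necklace} on a set $W$ is a graph $C_m[2]$ with vertex set $W$. It is given by a partition of $W$ into cyclically ordered {\it pairs}. The $K_{2,2}$ between consecutive pairs $P,P'$ is the {\it link} $PP'$. To {\it open} a link with a new vertex $o$ means to delete a perfect matching of the link and to join $o$ to its four vertices.

Suppose that at least three pairs are chosen as {\it joints}. They cut the necklace into {\it arcs}, and the {\it length} of an arc is its number of links. Each link in an arc of length at least $2$ is given a {\it type} and is divided into two {\it halves}:
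\begin{itemize}
\item if it contains a joint $P$, it has type $P$, and its halves are the two stars centered at the vertices of $P$;
\item otherwise it has type $*$, and its halves are its two perfect matchings.
\end{itemize}
Note that in a $K_{2,2}$ two halves of different types have exactly one common edge.

The following is H\"aggkvist's doubling construction \cite{Ha}, adapted to opened links.

\begin{lem}\label{split}
Consider a necklace with at least three joints and with some arc of length at least $2$. Open some links containing a joint, each with its own new vertex, and include all arcs of length $1$ among them. The resulting graph decomposes into two $2$-factors. Each of them has one cycle for each arc, of length $2k+j$ if the arc has $k$ links of which $j$ are opened.

If at least two arcs have length at least $2$, then in any one such arc we may prescribe, link by link, which half goes to which factor.
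\end{lem}
\begin{proof}
For each arc choose a {\it tip} in each of its two joints. We require that the two arcs at a joint have different tips there, and that the tips of an arc of length $1$ are still adjacent after the opening. This is possible: go round the necklace and leave an arc of length at least $2$ for last. If there is a second such arc, we may start from it with any tips and proceed in both directions.

In an arc of length $k\ge2$, give the first factor the two stars centered at the tips and either half of each other link. This is a $2k$-cycle. The remaining halves form a $2k$-cycle through the other vertices of the two joints, which goes to the second factor. If a link of this arc is opened, then each of its halves has exactly one deleted edge, and we replace that edge with a path through the new vertex.

An arc of length $1$ consists, after the opening, of two triangles through the new vertex. We give the one containing the tips to the first factor and the other to the second.
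\end{proof}

Our necklaces will be doubled Hamilton cycles on the vertices $x_u,y_u$ $(u\in\Z_n)$. The {\it length} $\|d\|$ of $d\in\Z_n$ is the least absolute value of an integer representing it. The edges $x_ux_w$ and $y_uy_w$ are {\it pure} of length $\|w-u\|$, while $x_uy_w$ is {\it mixed} of {\it offset} $w-u$. Adding $i$ to all subscripts gives the {\it translate} by $i$.

An edge $uw$ of a path in $\Z_n$ will be called a {\it step}, of length $\|w-u\|$. It has a {\it parallel lift} $\{x_ux_w,y_uy_w\}$ and a {\it crossed lift} $\{x_uy_w,y_ux_w\}$. However the steps of a path are lifted, the result is two disjoint paths. If two steps of length $d<n/2$ receive different lifts, then their translates cover exactly once all edges whose subscripts differ by $\pm d$. We deal with the length $n/2$ by the usual device:
\begin{equation}\label{half}
\begin{array}{c}
\text{a step of length $n/2$ has the parallel lift in the translates}\\
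\text{by $0,\ldots,n/2-1$, and the crossed lift in the other translates.}
\end{array}
\end{equation}
Then a single step of length $n/2$ covers the corresponding edges exactly once.

\section{The general construction}

Let $F$ have order $v>100$ and one or two odd cycles. We put aside a few vertices and cover almost all edges among the others with necklaces. Each necklace has one opened link for each odd cycle of $F$. When there are two opened links they are consecutive, so that we can place a joint between them. Lemma \ref{split} then yields two copies of $F$ from each necklace, whatever the cycle lengths are. Inserting new vertices by subdividing one edge in each factor is a classical device, see \cite{HKR}. The difficulty is to use up the edges that are left over.

For $v\equiv0\pmod4$ we arrange in Section \ref{sec0} that the opened links form a Hamilton path on the pairs. The remaining edges form a ladder with one extra vertex at each end, and this contains one more copy of $F$.

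For $v$ odd, the edges inside the pairs cannot be discarded as a $1$-factor. In Section \ref{sec12} we absorb them by letting the partition into pairs vary from one necklace to another. This gives a decomposition of $K_{4n}$ plus a $1$-factor into necklaces, which does not depend on $F$ and settles the orders $v\equiv1,2\pmod4$.

For $v\equiv3\pmod4$ the number of factors is odd. In Section \ref{sec3} we extract the missing factors from the same decomposition.

\section{A Hamilton path of links}\label{sec0}

\begin{lem}\label{hampath}
For $n\ge13$, the graph $K_{2n+1}$ has a decomposition into $n$ Hamilton cycles, and a Hamilton path $(z_0,\ldots,z_{2n})$, such that the $n$ paths $(z_{2j},z_{2j+1},z_{2j+2})$ lie in $n$ different cycles of the decomposition.
\end{lem}
\begin{proof}
Take the vertices $x_u,y_u$ $(u\in\Z_n)$ and $\infty$. The $j$th step of Walecki's Hamilton path $(0,1,-1,2,-2,\ldots)$ of $\Z_n$ has length $\|j\|$. Give it the crossed lift if $j<n/2$ and the parallel lift if $j>n/2$. Add the path $(x_0,\infty,y_0)$ and the edge $x_fy_f$, where $f$ is the last vertex of Walecki's path. With convention \eqref{half}, the translates $H_i$ $(i\in\Z_n)$ are Hamilton cycles decomposing $K_{2n+1}$.

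The first six steps are crossed, so $H_i$ contains the paths
\[
S_i(0)=(\infty,y_i,x_{i+1}),\qquad
S_i(\mu)=(x_{i-\mu},y_{i+\mu},x_{i-\mu+1})\quad(\mu=-1,1,2,3).
\]
Form a sequence $(\mu_0,\ldots,\mu_{n-1})$ by concatenating the blocks
\[
(2,0,3,1,-1),\qquad (1,3,1,-1),\qquad (2,2,-1),
\]
using the first one exactly once. This is possible since $n-5$ is a sum of $3$s and $4$s. If a block of size $L$ occupies the positions $0,\ldots,L-1$, then on this block
\[
\{i+\mu_i\}=[1,L],\qquad \{i-\mu_i\}=([-2,L-3]\setminus\{0\})\cup\{L\}.
\]
The value $0$ missing from the second set is supplied by the preceding block. Hence $i\mapsto i+\mu_i$ and $i\mapsto i-\mu_i$ are permutations of $\Z_n$.

Let $h$ be the unique index with $\mu_h=0$. The middle vertices of the paths $S_i(\mu_i)$ are all the $y_u$, and these paths join $\infty,x_{h+1},x_{h+2},\ldots,x_{h+n}$ in turn. Their union is the required Hamilton path.
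\end{proof}

\begin{prop}\label{v0}
If $F$ has order $v\equiv0\pmod4$ with $v>100$ and has at least three cycles, exactly two of them odd, then $\OP(F)$ has a solution.
\end{prop}
\begin{proof}
Let $v=4n+4$ and let $a,a'$ be the odd lengths. Doubling the cycles of Lemma \ref{hampath} gives $n$ necklaces with pairs $Z_0,\ldots,Z_{2n}$. They cover all edges except those inside the pairs. Take two new vertices $p,q$. In the $j$th necklace open $Z_{2j}Z_{2j+1}$ with $p$ and $Z_{2j+1}Z_{2j+2}$ with $q$. Choose the joints so that two arcs of lengths $(a-1)/2$ and $(a'-1)/2$ meet at $Z_{2j+1}$, and so that there is an arc of length $b/2$ for each even cycle of $F$, where $b$ is its length. Lemma \ref{split} gives $2n$ copies of $F$ in all.

The deleted matchings and the edges inside the pairs form a ladder with rungs $Z_0,\ldots,Z_{2n}$. The only other unused edges join $q$ to $Z_0$, $p$ to $Z_{2n}$, and $p$ to $q$. Thus the unused edges form a cubic graph. In it, $q$ and the first $(a-1)/2$ rungs carry an $a$-cycle, $p$ and the last $(a'-1)/2$ rungs carry an $a'$-cycle, and any $b/2\geq 2$ consecutive rungs carry a $b$-cycle. So this cubic graph is the union of a copy of $F$ and a $1$-factor.
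\end{proof}

\section{Necklaces with varying pairs}\label{sec12}

\subsection{Building two paths in $\Z_n$}

A {\it terrace} of $\Z_n$ \cite{Ba} is a Hamilton path having two steps of each length $d$ with $1\le d<n/2$, and one step of length $n/2$ if $n$ is even. We need a terrace in which a short stretch is left empty.

\begin{defn}\label{broken}
Let $\alpha,\gamma$ be distinct nonzero elements of $\Z_n$, and set
\[
(\tau,e)=(\alpha-\gamma,\ \alpha-2\gamma)\ \ \text{(kind I)}\qquad\text{or}\qquad
(\tau,e)=(\alpha+\gamma,\ \alpha-\gamma)\ \ \text{(kind II)}.
\]
A {\it broken terrace} consists of two paths $T=(t_0,t_1,\ldots)$ and $U=(u_0,u_1,\ldots)$ such that:
\begin{enumerate}
\item their vertices partition $\Z_n\setminus\{0,\alpha,\gamma\}$, and their last vertices are $\tau$ and $2\gamma$, in some order;
\item $\|e\|<n/2$, and the lengths of their steps, together with $\|\alpha\|,\|\gamma\|,\|\gamma\|,\|e\|$, form the list of lengths of a terrace;
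\item $t_1=t_0+\alpha$;
\item the first four steps of $U$ have the lengths $2,3,4,5$ in some order, and $u_2-u_0=u_1-u_3=u_4-u_2=\varepsilon$ for some $\varepsilon\in\{1,-1\}$.
\end{enumerate}
\end{defn}

\begin{lem}\label{terrace}
A broken terrace of $\Z_n$ exists for $n=19$ and for all $n\ge22$. Moreover, we may assume that $\{\|\alpha\|,\|\gamma\|\}$ equals $\{7,8\}$ if $n=19$, and is disjoint from $[2,8]$ if $n\ge22$.
\end{lem}
\begin{proof}
Below, $r\rightsquigarrow s$ denotes a path from $r$ to $s$ given by Lemma \ref{paths} for the stated intervals $A,B$. We list the lengths in the order: those of $T$; those of $U$; $\|\alpha\|,\|\gamma\|,\|\gamma\|,\|e\|$.

\medskip\noindent
1st case: $n=4k$, $k\ge6$. Take kind I with $(\alpha,\gamma)=(2k+3,2k+2)$, and
\begin{align*}
T&=(k+2,\ 3k+5\rightsquigarrow2k+7,\ 3,\ 2,\ 2k+1,\ 1),\\
U&=(k+3,\ k+1,\ k+4,\ k,\ \ldots,\ 2k-1,\ 5,\ 2k,\ 4),
\end{align*}
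where $A=[2k+4,3k+1]$ and $B=[3k+2,4k-1]$. The lengths are
\[
2k-3,\,[1,2k-5],\,2k-4,\,1,\,2k-1,\,2k;\quad [2,2k-4];\quad 2k-3,\,2k-2,\,2k-2,\,2k-1.
\]

\noindent
2nd case: $n=4k+1$, $k\ge6$. Take kind II with $(\alpha,\gamma)=(2k+2,2k+1)$, and
\begin{align*}
T&=(k+1,\ 3k+3\rightsquigarrow2k+4,\ 1),\\
U&=(k+2,\ k,\ k+3,\ k-1,\ \ldots,\ 2k-1,\ 3,\ 2k,\ 2),
\end{align*}
where $A=[2k+3,3k+1]$ and $B=[3k+2,4k]$. The lengths are
\[
2k-1,\,[1,2k-3],\,2k-2;\quad [2,2k-2];\quad 2k-1,\,2k,\,2k,\,1.
\]

\noindent
3rd case: $n=4k+2$, $k\ge6$. Take kind II with $(\alpha,\gamma)=(2k,1)$, and
\begin{align*}
T&=(k+1,\ 3k+1,\ k,\ k+2,\ k-1,\ k+3,\ \ldots,\ 3,\ 2k-1,\ 2),\\
U&=(3k+4,\ 3k-1,\ 3k+3,\ 3k,\ 3k+2,\ 3k-4\rightsquigarrow4k-1,\ 2k+1),
\end{align*}
where $A=[2k+2,3k-2]$ and $B=[3k+5,4k+1]$. The lengths are
\[
2k,\,2k+1,\,[2,2k-3];\quad [2,6],\,[7,2k-1],\,2k-2;\quad 2k,\,1,\,1,\,2k-1.
\]

\noindent
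4th case: $n=4k+3$, with $k=4$ or $k\ge6$. Take kind I with $(\alpha,\gamma)=(2k+4,2k+3)$, and
\begin{align*}
T&=(3k+4,\ k+5\rightsquigarrow2k,\ 2,\ 1),\\
U&=(3k+3,\ 3k+5,\ 3k+2,\ 3k+6,\ \ldots,\ 2k+6,\ 4k+2,\ 2k+5,\ 3),
\end{align*}
where $A=[4,k+2]$ and $B=[k+3,2k+2]$. The lengths are
\[
2k-1,\,[1,2k-2],\,2k-2,\,1;\quad [2,2k-3],\,2k+1;\quad 2k-1,\,2k,\,2k,\,2k+1.
\]

For $n=22$ and $n=23$ keep the kind and the values of $\alpha,\gamma$ from the 3rd and 4th case with $k=5$, and take
\begin{align*}
n=22:\quad&T=(6,16,9,20,5,3,12,4,8,13,7,21,2),&&U=(19,14,18,15,17,11);\\
n=23:\quad&T=(19,10,11,6,5,7,4,12,8,2,9,1),&&U=(18,20,17,21,16,22,15,3).
\end{align*}
In every case the required conditions can be read off from these lists.
\end{proof}

\begin{ex}\label{ex25}
For $n=25$ we have $(\alpha,\gamma)=(14,13)$, and we may take
\[
T=(7,21,18,20,19,23,17,22,15,24,16,1),\qquad U=(8,6,9,5,10,4,11,3,12,2).
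\]
The steps of $T$ have the lengths $1,\ldots,11$ and those of $U$ have the lengths $2,\ldots,10$. The four further lengths are $11,12,12,1$.
\end{ex}

\subsection{Lifting the paths to necklaces}

\begin{prop}\label{necklaces}
Let $n=19$ or $n\ge22$, and let $|W|=4n$. Add to the complete graph on $W$ a second copy $M$ of a $1$-factor. The resulting multigraph decomposes into necklaces $N_i$ $(i\in\Z_n)$ on $W$ with the following properties.
\begin{enumerate}
\item There is a partition of $W$ into pairs $X_i,Y_i$ $(i\in\Z_n)$ such that $N_i$ has six consecutive pairs of the form
\[
R_i,\ X_i,\ Y_i,\ X_{i+1},\ Y_{i-1},\ X_{i+2}.
\]
\item The links $R_iX_i$ are vertex-disjoint, and each contains two edges of $M$.
\item Let $k$ be odd with $3\le k\le13$. In each $N_i$ one can select $k$ links other than $R_iX_i$ and number them $1,\ldots,k$, so that links with the same number are vertex-disjoint and the union of all selected links decomposes into a copy of $\langle1,3^e\rangle_{2n}[2]$ and $(k-3)/2$ necklaces on $W$.
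\end{enumerate}
\end{prop}
\begin{proof}
Take a broken terrace as in Lemma \ref{terrace}. According to its kind, let $G$ be the union of the two paths
\begin{align*}
\text{I:}\quad&(x_\tau,y_\alpha,x_0,x_\gamma,y_0,x_\alpha,x_{2\gamma}),\quad (y_\tau,y_\gamma,y_{2\gamma});\\
\text{II:}\quad&(y_\tau,x_\alpha,y_0,x_\gamma,x_0,y_\alpha,y_\gamma,y_{2\gamma}),\quad (x_\tau,x_{2\gamma}).
\end{align*}
In both cases $G$ has four mixed edges, of offsets $\pm\alpha,\pm\gamma$. It also has two pure edges of lengths $\|\gamma\|,\|e\|$ among the $x_u$, and two of the same lengths among the $y_u$. So the translates of $G$ cover the same edges as those of a crossed step of length $\|\alpha\|$, a parallel step of length $\|e\|$, and both lifts of a step of length $\|\gamma\|$.

By condition 2 of Definition \ref{broken}, we can lift the steps of $T$ and $U$ so that, counting $G$, each length $d<n/2$ occurs once parallel and once crossed. The step $t_0t_1$ is then parallel, and we may take the first four steps of $U$ to be crossed. These lifts, the graph $G$ and the two edges $x_{t_0}y_{t_0}$, $x_{u_0}y_{u_0}$ form a Hamilton cycle $H$ on the $2n$ vertices $x_u,y_u$. With convention \eqref{half}, its translates $H_i$ cover each edge $x_uy_u$ twice and every other edge once.

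Now regard $x_u$ as a pair $\{x_u^0,x_u^1\}$ and $y_u$ as a pair $\{y_u^0,y_u^1\}$, so that each $H_i$ becomes a necklace on a set $W$ of size $4n$. Let $M$ consist of the edges $x_u^0y_u^0$ and $x_u^1y_u^1$. The set $Q_u=x_u\cup y_u$ has a second partition into the pairs
\[
\tilde x_u=\{x_u^0,y_u^1\},\qquad \tilde y_u=\{x_u^1,y_u^0\}.
\]
For every $u$, replace the pairs $x_u,y_u$ with $\tilde x_u,\tilde y_u$ in the two necklaces $H_{u-t_0}$ and $H_u$. We claim that this gives the required decomposition.

Inside $Q_u$ there are now the links $x_uy_u$ and $\tilde x_u\tilde y_u$. Together they form the complete graph on $Q_u$ plus two edges of $M$, and we regard these two edges as belonging to $x_uy_u$. Before the change, the links leaving $Q_u$ in the two necklaces concerned were
\[
x_ux_{u+\alpha},\ \ y_uy_{u+\alpha}\ \text{ in } H_{u-t_0};\qquad
y_ux_{u+\alpha},\ \ x_uy_{u+\alpha},\ \ x_ux_{u+\gamma},\ \ y_ux_{u+\gamma}\ \text{ in } H_u.
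\]
Their union is the complete bipartite graph between $Q_u$ and $x_{u+\alpha}\cup y_{u+\alpha}\cup x_{u+\gamma}$, and it stays the same when $x_u,y_u$ are replaced with $\tilde x_u,\tilde y_u$. None of these six links is changed at its other end, because $\alpha,\gamma,t_1\notin\{0,t_0\}$. The claim follows.

Let $N_i$ be the necklace obtained from $H_{\varepsilon i}$. The cycle $H$ contains the path $(y_{u_0},x_{u_0},y_{u_1},x_{u_2},y_{u_3},x_{u_4})$, and none of $u_0,\ldots,u_4$ equals $0$ or $t_0$. Hence properties 1 and 2 hold with $R_i=y_{u_0+\varepsilon i}$, $X_i=x_{u_0+\varepsilon i}$ and $Y_i=y_{u_1+\varepsilon i}$.

Finally, let $j\in\Z_n$ be different from $0,n/2,\pm\alpha,\pm\gamma$. Then $H$ has exactly one edge of offset $j$, and neither of its subscripts is $0$ or $t_0$. So each necklace has one unchanged link $x_uy_{u+j}$, and these $n$ links are vertex-disjoint. The edges of offsets $j,j+1$ form a Hamilton cycle. Those of offsets $j,j+1,j+2$ form a copy of $\langle1,3^e\rangle_{2n}$, as the map $x_u\mapsto2u$, $y_{u+j+1}\mapsto2u+1$ shows. For property 3 it is therefore enough to use the offsets in the first $(k-1)/2$ of the sets
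\begin{align*}
&\{2,3,4\},\ \{5,6\},\ \{7,8\},\ \{-2,-3\},\ \{-4,-5\},\ \{-6,-7\}&&\text{if } n\ge22,\\
&\{1,2,3\},\ \{4,5\},\ \{9,10\},\ \{-1,-2\},\ \{-3,-4\},\ \{-5,-6\}&&\text{if } n=19.\qedhere
\end{align*}
\end{proof}

From now on every link $R_iX_i$ is opened with the same new vertex $o$, by deleting its two edges of $M$. By property 2,
\begin{equation}\label{opened}
\text{the opened necklaces decompose the complete graph on $W\cup\{o\}$.}
\end{equation}
When we choose joints, we only describe the arcs that need attention. Each remaining even cycle of $F$ receives an arc of half its length.

\begin{prop}\label{v12}
If $F$ has order $v\equiv1,2\pmod4$ with $v>100$ and has at least three cycles, one or two of them odd, then $\OP(F)$ has a solution.
\end{prop}
\begin{proof}
If $v=4n+1$, then $F$ has one odd cycle, of length $a$ say. In $N_i$ take an arc of length $(a-1)/2$ whose last link is $R_iX_i$, and apply Lemma \ref{split} and \eqref{opened}.

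If $v=4n+2$, then $F$ has two odd cycles, of lengths $a$ and $a'$. Open also each link $X_iY_i$ with a further vertex $p$, and let two arcs of lengths $(a-1)/2$ and $(a'-1)/2$ meet at $X_i$. Lemma \ref{split} gives $2n$ copies of $F$. The links $X_iY_i$ are vertex-disjoint and cover $W$, so the unused edges are $op$ and the matchings deleted from these links. They form a $1$-factor.
\end{proof}

\begin{ex}
For the broken terrace of Example \ref{ex25}, the graph $G$ consists of the paths $(y_2,x_{14},y_0,x_{13},x_0,y_{14},y_{13},y_1)$ and $(x_2,x_1)$, and in $H_i$ we change the pairs in $Q_i$ and $Q_{i+7}$. These $25$ necklaces serve for all the graphs of orders $101$ and $102$ in Proposition \ref{v12}.
\end{ex}

\section{The remaining factors for $v\equiv3\pmod4$}\label{sec3}

Throughout this section $F$ has order $v\equiv3\pmod4$ with $v>100$. It has at least three cycles, and exactly one of them has odd length $a$.

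In the first two propositions we write $v=4n+3$ and use the vertex set $W\cup\{o,p,q\}$. We mark some edges of the necklaces with $p$ or $q$. In the factors given by Lemma \ref{split}, each marked edge is subdivided by the vertex it is marked with. The marked edges themselves then become available for the last factor.

\begin{prop}\label{long}
Suppose that $a\ne5$, and that $a\ge13$ or $F$ has an even cycle of length $b\ge10$. Then $\OP(F)$ has a solution.
\end{prop}
\begin{proof}
Give the four links
\begin{equation}\label{four}
X_iY_i,\qquad Y_iX_{i+1},\qquad X_{i+1}Y_{i-1},\qquad Y_{i-1}X_{i+2}
\end{equation}
of $N_i$ the labels $p,q,q,p$, in this order. As $i$ varies, the first two of them and the last two of them form two edge-disjoint Hamilton cycles on the $2n$ pairs, which we orient as follows:
\[
Z=(\ldots,X_j,Y_j,X_{j+1},\ldots),\qquad Z'=(\ldots,X_j,Y_{j-2},X_{j+1},\ldots).
\]
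The labels alternate along each cycle. At each pair the two outgoing edges have different labels, and so do the two incoming edges. Hence the directed paths from a pair $P$ to a pair $P'$ in $Z$ and in $Z'$ together form a closed trail with alternating labels. Call it $\Gamma(P,P')$.

For $r,s\ge1$, the trail $\Gamma(X_j,X_{j+r})$ has length $4r$. The edges of $\Gamma(X_j,X_{j+r+s+1})$ split into $\Gamma(X_j,Y_{j+r-1})$ and $\Gamma(Y_{j+r-1},X_{j+r+s+1})$, of lengths
\[
(2r-1)+(2r+3)=4r+2\qquad\text{and}\qquad(2s+3)+(2s-1)=4s+2.
\]
Consider the list of the even cycle lengths of $F$, with $a-3$ added if $a\ge7$. Its terms are even, are at least $4$ and sum to $4n$, so those congruent to $2$ modulo $4$ can be paired off. Thus $Z\cup Z'$ decomposes into alternating closed trails with these lengths.

Altogether the trails pass twice through each pair. Assign the two vertices of the pair to these two passages. We obtain a $2$-factor $V$ on $W$, with the listed cycle lengths, which has exactly one edge in each link \eqref{four}. Mark this edge with the label of its link. Every vertex of $W$ is then on one edge of each mark.

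If $a\ge13$, take in $N_i$ an arc of length $(a-3)/2\ge5$ whose first link is $R_iX_i$. Otherwise take an arc of length $(a-1)/2$ whose last link is $R_iX_i$, followed by an arc of length $(b-2)/2\ge4$. In both cases the links \eqref{four} lie in one arc. By Lemma \ref{split} we may put the first two marked edges of $N_i$ in one factor and the last two in the other. After subdividing the marked edges, both factors are copies of $F$.

The unused edges form $V$ and the triangle $(o,p,q)$. If $a=3$ we are done. Let $a\ge7$, and consider the trail which gave the cycle of length $a-3$. One of its two directed paths has some $Y_j$ as an inner vertex. The two edges of that path at $Y_j$ are the first two or the last two links \eqref{four} of one necklace. Hence this cycle of $V$ contains a path $(u,w,u')$ such that one of our copies of $F$ contains $(u,p,w,q,u')$. Replace the latter with $(u,p,q,w,u')$. This uses the edges $pq$, $wu'$ and releases $pw$, $qu'$. The unused edges now form the graph obtained from $V$ by replacing $wu'$ with $(w,p,o,q,u')$, and this is a copy of $F$.
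\end{proof}

\begin{prop}\label{five}
Suppose that $a=5$ and that $F$ has an even cycle of length $b\ge10$. Then $\OP(F)$ has a solution.
\end{prop}
\begin{proof}
Write $A_i=Y_i$ and $B_i=X_{i+1}$, so that $N_i$ has the consecutive pairs $R_i,X_i,A_i,B_i,A_{i-1}$. The links
\begin{equation}\label{two}
A_iB_i,\qquad B_iA_{i-1}\qquad(i\in\Z_n)
\end{equation}
form a necklace $Z$ on $W$. Cut $Z$ into the arc $A_0B_0$ of length $1$ and one arc for each even cycle of $F$, of half its length. Open $A_0B_0$ with an auxiliary vertex, take one of the factors given by Lemma \ref{split}, and remove the auxiliary vertex. We get a spanning subgraph $V$ of $Z$ made of copies of the even cycles of $F$ and a single edge $st$, where $A_0=\{s,s'\}$ and $B_0=\{t,t'\}$. Our last factor will consist of these even cycles and the $5$-cycle $(o,p,s,t,q)$.

Mark the edges of each even cycle of $V$ alternately with $p$ and $q$. In each link of $Z$ other than $A_0B_0$, the edges of $V$ form a half. They are separated on their cycle by an even number of edges, so they have different marks.

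We use two ways of choosing the joints of $N_i$. In both, an arc of length $2$ containing $R_iX_i$ is followed by an arc of length $(b-2)/2\ge4$, which contains the two links \eqref{two}.
\begin{enumerate}
\item[(i)] The two arcs meet at $X_i$. The links \eqref{two} have the types $(*,*)$ in $N_i$.
\item[(ii)] The two arcs meet at $A_i$. The links \eqref{two} have the types $(A_i,*)$ in $N_i$.
\end{enumerate}
Let $i\ne0$. The types of these two links \emph{in $Z$} are
\[
(B_i,B_i),\quad(*,*),\quad(A_i,A_{i-1}),\quad(A_i,*)\quad\text{or}\quad(*,A_{i-1}).
\]
Choose (i) in the first three cases and (ii) in the last two. Then the types in $N_i$ and in $Z$ either agree on both links or differ on both. If they agree, give the marked half of the first link to one factor and the marked half of the second link to the other. If they differ, each half in $N_i$ has exactly one marked edge, and we give each factor two halves with different marks. In either case each factor has one edge of each mark, both on the cycle of length $b-2$. Subdividing them gives two copies of $F$.

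For $i=0$ choose (ii), and write $A_{-1}=\{z,z'\}$, where $t'z$ is marked $p$ and $t'z'$ is marked $q$. We may assume that the two factors meet the links \eqref{two} in the paths $(z,t,s,t',z')$ and $(z,t',s',t,z')$. Replace these with
\[
(z,t,p,t',s,q,z')\qquad\text{and}\qquad(z,p,q,t',s',t,z').
\]
Again we get two copies of $F$. The new paths use all edges of the two links except $st$, $t'z$, $t'z'$, which belong to $V$. They use $pt'$, $pz$, $qt'$, $qz'$, as the subdivision of $t'z$ and $t'z'$ would, and in addition $pt$, $qs$, $pq$. So the unused edges are those of $V$ together with $op$, $ps$, $tq$, $qo$, as required.
\end{proof}

\begin{prop}\label{short}
Suppose that $a\le11$ and that all even cycles of $F$ have length at most $8$. Then $\OP(F)$ has a solution.
\end{prop}
\begin{proof}
We first split $F$ into two parts $F_1$ and $F_2$. If $a=7$ or $11$, let $F_1=[a]$. If $a=5$ or $9$, then $F$ has a $6$-cycle because $v\equiv3\pmod4$, and we let $F_1=[a,6]$. If $a=3$, let $F_1$ be one of $[3,4]$, $[3,8]$, $[3,6^2]$ contained in $F$. The rest $F_2$ is bipartite, and its order is a multiple of $4$ not less than $88$.

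If $F_2$ is one of the possible exceptions in Lemma \ref{cubic}, then its order is $88$ or at least $108$, and we move two $6$-cycles from $F_2$ to $F_1$. Now $F_2$ is not exceptional and has order $4n$ with $n=19$ or $n\ge22$. Also, $F_1$ has order $2k+1$ with $k$ odd and $3\le k\le13$.

Select links as in Proposition \ref{necklaces}(3), and take $k$ new pairs $D_1,\ldots,D_k$. In each necklace replace the selected link $PP'$ with number $j$ by the two links $PD_j$ and $D_jP'$. In this way every edge between $D_j$ and $W$ is used exactly once. The necklaces now have $v-1$ vertices, and each still has the opened link $R_iX_i$. As in the first part of the proof of Proposition \ref{v12}, they give $2n$ copies of $F$.

The unused edges form two vertex-disjoint graphs. One is the complete graph on $\{o\}\cup D_1\cup\dots\cup D_k$, which has a $2$-factorization into $k$ copies of $F_1$ by Theorem \ref{known}. The other is the union of the selected links, which has a $2$-factorization into $k$ copies of $F_2$ by Lemmas \ref{cubic} and \ref{split}. Pairing these factors gives the last $k$ copies of $F$.
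\end{proof}

\section{The main result}

We can now put the pieces together.

\medskip\noindent
{\bf Theorem \ref{mainth}.}
{\it Let $F$ be a $2$-regular graph with at most two cycles of odd length. Then $\OP(F)$ has a solution if and only if $F$ is neither $[3^2]$ nor $[4,5]$.}

\begin{proof}
The graphs $[3^2]$ and $[4,5]$ are known exceptions, and the other two known exceptions have more than two odd cycles. By Theorem \ref{known} we may therefore assume that $F$ has order $v>100$, at least three cycles, and at least one odd cycle. Then $F$ has one odd cycle if $v$ is odd and two if $v$ is even.

If $v\equiv0\pmod4$ we apply Proposition \ref{v0}, and if $v\equiv1,2\pmod4$ we apply Proposition \ref{v12}. Let $v\equiv3\pmod4$ and let $a$ be the length of the odd cycle. If $a\le11$ and all even cycles have length at most $8$, we apply Proposition \ref{short}. Otherwise we apply Proposition \ref{five} if $a=5$, and Proposition \ref{long} if $a\ne5$.
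\end{proof}

\end{document}
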